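\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{\mathrm{Var}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Haar matrices, exchangeability and the Brownian bridge]
{Haar distributed matrices, exchangeability and the bivariate Brownian bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donati-Martin and Rouault proved that the centered partial sums of the array $(|U_{ij}|^2)$, for a Haar unitary or orthogonal matrix $U$, converge to a bivariate tied-down Brownian bridge. We give a short elementary proof, common to both groups. It uses only permutation invariance, the normalization of rows and columns, and the Gaussian limit of a corner of fixed size.
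\end{abstract}

\maketitle

\section{Introduction}

Count the ones lying in the upper-left $\lfloor ns\rfloor\times\lfloor nt\rfloor$ block of a uniform $n\times n$ permutation matrix. Chapuy \cite{chapuy} showed that this count, centered and divided by $\sqrt n$, converges as a process in $(s,t)$ to the bivariate tied-down Brownian bridge. This is the centered Gaussian process $W^{(\infty)}$ on $[0,1]^2$ with continuous paths and
\[
\E\big[W^{(\infty)}(s,t)\,W^{(\infty)}(s',t')\big]=(s\wedge s'-ss')(t\wedge t'-tt').
\]
Donati-Martin and Rouault \cite{DMR} found the same limit, with no normalization, for Haar distributed matrices. The purpose of this note is to give a simpler proof of their theorem.

Throughout, $U$ follows the Haar measure on $\mathbb O(n)$, in which case $\beta=1$, or on $\mathbb U(n)$, in which case $\beta=2$. Multiplying $U$ by permutation matrices does not change its law. Its entries are therefore identically distributed, and $\E|U_{ij}|^2=1/n$. The centered process is
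\[
W^{(n)}(s,t)=\sum_{i\le\lfloor ns\rfloor,\ j\le\lfloor nt\rfloor}\Big(|U_{ij}|^2-\frac1n\Big),\qquad s,t\in[0,1].
\]
We view it in the Skorokhod space $D([0,1]^2)$ of Bickel and Wichura \cite{BW}. All we need to know about the Skorokhod distance is that it is bounded by the uniform distance.

\begin{thm}[{\cite[Theorem 1.1]{DMR}}]\label{main}
For both groups, $W^{(n)}$ tends in law to $\sqrt{2/\beta}\,W^{(\infty)}$ in $D([0,1]^2)$ as $n\to\infty$.
\end{thm}

The original proof expands the cumulants of $\Tr(AUBU^\star)$ by the Weingarten calculus. It relies on asymptotics from \cite{Co,CoSn}, on \cite{MSS} for the unitary group, and on a separate combinatorial analysis for the orthogonal group. The extension to Wigner eigenvectors in \cite{FBG} and the results on random truncations and partial traces in \cite{BDR,Nagel} take the theorem as an input.

The closest precedent for our approach is the direct study of random truncations in \cite{DMR2} and \cite[Section 5]{BDR}. There the statistic is written as a bilinear form in the matrix $(|U_{ij}|^2-1/n)$, with independent centered weights. Its finite-dimensional limits are obtained from a Lindeberg replacement and moments of order eight of $U$, but that method did not give tightness of the unscaled process.

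We also use a bilinear form, with deterministic weights of sum zero. For such weights, one inequality (Lemma \ref{zero}) bounds the moments of the form by the mixed moments of a corner of \emph{fixed} size. Applied to the Haar array, it gives tightness. Applied to the difference between the moments of the Haar array and those of an i.i.d.\ array, it reduces the finite-dimensional laws to the classical central limit theorem. No joint moment of the entries of $U$ has to be computed, and no rate of convergence is needed.

The ingredients are old. The mechanism of Lemma \ref{zero} is that of the moment proofs of the permutational central limit theorem by Wald and Wolfowitz \cite{WW} and Noether \cite{No}; see also \cite{CT} for exchangeable variables with a fixed sum. Moments of permutation invariant matrices are studied systematically in \cite{Ga}, and exchangeability of rows is used in \cite{BGG} for eigenvectors of heavy tailed matrices. Lemma \ref{borel} is the well-known matrix form of Borel's theorem \cite{Bo}, with its usual Gram--Schmidt proof; much stronger versions are in \cite{Ji}. Like Chapuy, we work with a continuous interpolation. What is new, to our knowledge, is that these ingredients suffice for Theorem \ref{main}.

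Section 2 contains the two lemmas. Section 3 gives the proof of the theorem, for the two groups at once, and Section 4 collects a few remarks.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the Euclidean scalar product and norm. A vector $a\in\mathbb R^n$ is \emph{balanced} if $\sum_i a_i=0$.

\subsection{Permutations and balanced vectors}
A function $f:[n]^m\to\mathbb R$ is \emph{invariant} if $f(\sigma(i_1),\dots,\sigma(i_m))=f(i_1,\dots,i_m)$ for every permutation $\sigma$ of $[n]$.

\begin{lem}\label{zero}
If $f:[n]^m\to\mathbb R$ is invariant and $a^1,\dots,a^m\in\mathbb R^n$ are balanced, then
\begin{equation}\label{ineq}
\Big|\sum_{\mathbf i\in[n]^m}f(\mathbf i)\,a^1_{i_1}\cdots a^m_{i_m}\Big|\le 3^{\binom m2}\,\|f\|_\infty\prod_{k=1}^m\|a^k\|.
\end{equation}
\end{lem}

\begin{proof}
By invariance, $f(\mathbf i)$ depends only on which coordinates of $\mathbf i$ are equal. The indicator of a given pattern of equalities is a product, over the pairs $k<l$, of factors $\delta_{i_ki_l}$ or $1-\delta_{i_ki_l}$. Expanding these products writes $f$ as a linear combination of at most $3^{\binom m2}$ functions
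\[
f_E(\mathbf i)=\prod_{\{k,l\}\in E}\delta_{i_ki_l},
\]
with coefficients bounded by $\|f\|_\infty$. Here $E$ is the edge set of a graph on $[m]$, and repetitions are allowed. The sum associated with $f_E$ factorizes over the connected components $B$ of this graph:
\[
\sum_{\mathbf i\in[n]^m}f_E(\mathbf i)\,a^1_{i_1}\cdots a^m_{i_m}=\prod_B\Big(\sum_{i=1}^n\prod_{k\in B}a^k_i\Big).
\]
If $B$ is a singleton, its factor is zero. Otherwise its factor is at most $\prod_{k\in B}\|a^k\|$ in absolute value: apply the Cauchy--Schwarz inequality to two of the vectors, and $|a^k_i|\le\|a^k\|$ to the others.
\end{proof}

\subsection{Moments of a fixed corner}
Let $(G_{ij})_{i,j\ge1}$ be independent standard Gaussian variables with $\E|G_{ij}|^2=1$, real if $\beta=1$ and complex if $\beta=2$. Define two $n\times n$ matrices $\xi$ and $\eta$ by
\[
\xi_{ij}=n|U_{ij}|^2-1,\qquad \eta_{ij}=|G_{ij}|^2-1.
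\]
The rows and columns of $\xi$ are balanced. The entries of $\eta$ are i.i.d.\ and centered, with variance $2/\beta$ and finite moments of all orders.

\begin{lem}\label{borel}
For fixed indices $i_1,j_1,\dots,i_r,j_r$,
\[
\lim_{n\to\infty}\E\big[\xi_{i_1j_1}\cdots\xi_{i_rj_r}\big]=\E\big[\eta_{i_1j_1}\cdots\eta_{i_rj_r}\big].
\]
\end{lem}

\begin{proof}
We may construct $U$ by applying the Gram--Schmidt procedure to the columns of $(G_{ij})_{i,j\le n}$. Indeed, the procedure commutes with left multiplication by the group, which preserves the Gaussian law.

Let $m$ be the largest of the given indices, and let $\Gamma$ and $V$ consist of the first $m$ columns of $(G_{ij})_{i,j\le n}$ and of $U$. Then $\Gamma=VR$, where $R$ is an $m\times m$ upper triangular matrix with positive diagonal. By the law of large numbers, $R^\star R/n=\Gamma^\star\Gamma/n\to I_m$ almost surely. The Cholesky factor of a positive definite matrix depends continuously on it, so $R/\sqrt n\to I_m$. Since $\sqrt n\,V=\Gamma\,(R/\sqrt n)^{-1}$, we get $\xi_{ij}\to\eta_{ij}$ almost surely for $i,j\le m$.

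Next, $G_{11}=\rho\,U_{11}$, where the length $\rho$ of the first Gaussian column is independent of its direction. Jensen's inequality gives $\E\rho^{2k}\ge n^k$, and hence
\[
\E\big(n|U_{11}|^2\big)^k\le\E|G_{11}|^{2k}\qquad(k\ge1).
\]
The $\xi_{ij}$ all have the same law, so by H\"older's inequality the product $\xi_{i_1j_1}\cdots\xi_{i_rj_r}$ is bounded in $L^2$. Its expectation therefore converges.
\end{proof}

\section{The unitary and orthogonal groups}

\subsection{Mixed moments of bilinear forms}

\begin{prop}\label{comp}
For each $r\ge1$ there are a constant $K_r$ and a sequence $\varepsilon_r(n)\to0$ such that, for all $n$ and all balanced vectors $a^1,b^1,\dots,a^r,b^r\in\mathbb R^n$,
\begin{align}
\Big|\E\prod_{k=1}^r\langle a^k,\zeta b^k\rangle\Big|&\le K_r\prod_{k=1}^r\|a^k\|\,\|b^k\|\qquad(\zeta=\xi\text{ or }\eta),\label{bound}\\
\Big|\E\prod_{k=1}^r\langle a^k,\xi b^k\rangle-\E\prod_{k=1}^r\langle a^k,\eta b^k\rangle\Big|&\le\varepsilon_r(n)\prod_{k=1}^r\|a^k\|\,\|b^k\|.\label{diff}
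\end{align}
\end{prop}

\begin{proof}
Set $f_\zeta(i_1,j_1,\dots,i_r,j_r)=\E[\zeta_{i_1j_1}\cdots\zeta_{i_rj_r}]$, so that
\[
\E\prod_{k=1}^r\langle a^k,\zeta b^k\rangle=\sum f_\zeta(i_1,j_1,\dots,i_r,j_r)\,a^1_{i_1}b^1_{j_1}\cdots a^r_{i_r}b^r_{j_r},
\]
where the sum runs over $[n]^{2r}$. Conjugation by a permutation matrix preserves the laws of $\xi$ and $\eta$, so $f_\xi$ and $f_\eta$ are invariant. For $n\ge2r$, every point of $[n]^{2r}$ can be moved by a permutation into the fixed finite set $[2r]^{2r}$. Lemma \ref{borel} thus gives
\[
\|f_\xi-f_\eta\|_\infty\longrightarrow0.
\]
Since $\|f_\eta\|_\infty\le\E|\eta_{11}|^r$, both $\|f_\xi\|_\infty$ and $\|f_\eta\|_\infty$ are bounded in $n$. Now apply Lemma \ref{zero}, with $m=2r$, to $f_\xi$, $f_\eta$ and $f_\xi-f_\eta$.
\end{proof}

\subsection{The process as a bilinear form}
For $s\in[0,1]$ and $i\in[n]$, put
\[
h_i(s)=\min\{1,(ns-i+1)_+\},\qquad a_i(s)=n^{-1/2}\big(h_i(s)-s\big).
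\]
The functions $h_i$ are continuous and nondecreasing, with values in $[0,1]$. They satisfy $\sum_ih_i(s)=ns$ and $h_i(p/n)=\mathbf 1_{i\le p}$ for integer $p$. Thus $a(s)$ is balanced, $|a_i(s)|\le n^{-1/2}$ and $\|a(s)\|\le1$. Moreover, for $s\le s'$,
\begin{align}
\|a(s')-a(s)\|^2&\le\frac1n\sum_i\big(h_i(s')-h_i(s)\big)^2\le s'-s,\label{incr}\\
\langle a(s),a(s')\rangle&=\frac1n\sum_ih_i(s)h_i(s')-ss'=s-ss'+O(1/n).\label{cov}
\end{align}
For \eqref{incr}, note that centering a vector decreases its norm and that $h_i(s')-h_i(s)\in[0,1]$. For \eqref{cov}, note that $h_i(s)h_i(s')=h_i(s)$ for all $i$ but at most one.

Define the continuous process
\[
Z^{(n)}(s,t)=\langle a(s),\xi a(t)\rangle.
\]
Because the rows and columns of $\xi$ are balanced, $Z^{(n)}(s,t)=\frac1n\sum_{i,j}h_i(s)\,\xi_{ij}\,h_j(t)$. Consequently
\begin{equation}\label{grid}
W^{(n)}(s,t)=Z^{(n)}\big(\lfloor ns\rfloor/n,\lfloor nt\rfloor/n\big).
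\end{equation}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Tightness}
We use Kolmogorov's criterion \cite[Corollary 16.9]{Ka}: continuous real processes $Z^{(n)}$ on $[0,1]^d$ that vanish at the origin are tight in $C([0,1]^d)$ if, for some $C,\gamma,\delta>0$ and all $n,x,y$,
\[
\E|Z^{(n)}(x)-Z^{(n)}(y)|^\gamma\le C\|x-y\|^{d+\delta}.
\]
In our case $Z^{(n)}(0,0)=0$ and
\[
Z^{(n)}(s',t')-Z^{(n)}(s,t)=\langle a(s')-a(s),\xi a(t')\rangle+\langle a(s),\xi(a(t')-a(t))\rangle.
\]
By \eqref{bound} with $r=6$ and \eqref{incr},
\[
\E|Z^{(n)}(s',t')-Z^{(n)}(s,t)|^6\le2^5K_6\big(|s'-s|^3+|t'-t|^3\big).
\]
As $3>2$, the sequence $Z^{(n)}$ is tight in $C([0,1]^2)$.

\subsubsection{Finite-dimensional laws}
Fix finitely many points $(s_l,t_l)\in[0,1]^2$ and real numbers $c_l$. Put $L=\sum_l|c_l|$ and
\[
X_n=\sum_lc_l\,Z^{(n)}(s_l,t_l),\qquad Y_n=\sum_lc_l\,\langle a(s_l),\eta a(t_l)\rangle.
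\]
Then $Y_n=\sum_{i,j}w_{ij}\eta_{ij}$ is a sum of $n^2$ independent centered variables, with deterministic weights $|w_{ij}|\le L/n$. By \eqref{cov},
\[
\Var Y_n=\frac2\beta\sum_{l,l'}c_lc_{l'}\langle a(s_l),a(s_{l'})\rangle\langle a(t_l),a(t_{l'})\rangle\longrightarrow v,
\]
where $v$ is the variance of $\sqrt{2/\beta}\,\sum_lc_lW^{(\infty)}(s_l,t_l)$. Since $\sum_{i,j}|w_{ij}|^3\le L^3/n$, Lyapunov's central limit theorem shows that $Y_n$ tends in law to $\mathcal N(0,v)$. (If $v=0$, this already follows from $\Var Y_n\to0$.)

Expanding the $r$-th powers and using Proposition \ref{comp}, we get for every $r$
\[
|\E Y_n^r|\le K_rL^r,\qquad|\E X_n^r-\E Y_n^r|\le\varepsilon_r(n)L^r.
\]
The first bound makes every power of $Y_n$ uniformly integrable, so the moments of $Y_n$ converge to those of $\mathcal N(0,v)$. By the second, so do the moments of $X_n$. A Gaussian law is determined by its moments, hence $X_n$ tends in law to $\mathcal N(0,v)$. The Cram\'er--Wold device and tightness now show that $Z^{(n)}$ converges in law to $\sqrt{2/\beta}\,W^{(\infty)}$ in $C([0,1]^2)$.

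\subsubsection{Return to the Skorokhod space}
By \eqref{grid}, $\sup|W^{(n)}-Z^{(n)}|$ is at most the modulus of continuity of $Z^{(n)}$ at scale $\sqrt2/n$. By tightness in $C([0,1]^2)$, this modulus tends to $0$ in probability. The Skorokhod distance is bounded by the uniform distance, so $Z^{(n)}$ also converges in $D([0,1]^2)$, and $W^{(n)}$ has the same limit.\qed

\section{Complementary remarks}

1) Section 3 applies unchanged to any sequence of random doubly stochastic $n\times n$ matrices $M$ with the following two properties:
\begin{itemize}
\item the law of $M$ is invariant under conjugation by permutation matrices;
\item the conclusion of Lemma \ref{borel} holds for $\xi_{ij}=nM_{ij}-1$ and some i.i.d.\ centered array $\eta$ with finite moments of all orders.
\end{itemize}
The partial sums of $M_{ij}-1/n$ then converge to $(\Var\eta_{11})^{1/2}\,W^{(\infty)}$. For instance, the proof of Lemma \ref{borel} is valid over the quaternions, where $\Var|G_{11}|^2=1/2$. So Theorem \ref{main} also holds, with $\beta=4$, for the compact symplectic group realized as the unitary $n\times n$ quaternion matrices. This case was left aside in \cite{DMR}.

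2) The comparison \eqref{diff} fails without the assumption that the vectors are balanced. For $a=b=n^{-1/2}(1,\dots,1)$ we have $\langle a,\xi b\rangle=0$, whereas $\langle a,\eta b\rangle$ has variance $2/\beta$. The matrix $\xi$ thus behaves like an i.i.d.\ matrix compressed to the hyperplane of balanced vectors. This explains why the limit is a Brownian sheet tied down on all four sides.

3) Since $\|a(p/n)\|^2\le p/n$, the case $r=4$ of \eqref{bound} gives
\[
\E\big[W^{(n)}(p/n,q/n)^4\big]\le K_4\,p^2q^2n^{-4},
\]
which is the estimate on which tightness rests in \cite{DMR}. That paper also proves exact cumulant formulas for variables $\Tr(A_kUB_kU^\star)$ with noncommuting matrices. These are not needed for Theorem \ref{main}, and the present method does not yield them.

\begin{thebibliography}{99}

\bibitem{BDR} V. Beffara, C. Donati-Martin and A. Rouault, Bridges and random truncations of random matrices, \emph{Random Matrices Theory Appl.} 3 (2014). arXiv:1312.2382.

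\bibitem{FBG} F. Benaych-Georges, A universality result for the global fluctuations of the eigenvectors of Wigner matrices, \emph{Random Matrices Theory Appl.} 1 (2012). arXiv:1104.1219.

\bibitem{BGG} F. Benaych-Georges and A. Guionnet, Central limit theorem for eigenvectors of heavy tailed matrices, \emph{Electron. J. Probab.} 19 (2014). arXiv:1310.7435.

\bibitem{BW} P. J. Bickel and M. J. Wichura, Convergence criteria for multiparameter stochastic processes and some applications, \emph{Ann. Math. Statist.} 42 (1971), 1656--1670.

\bibitem{Bo} \'E. Borel, Sur les principes de la th\'eorie cin\'etique des gaz, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 23 (1906), 9--32.

\bibitem{chapuy} G. Chapuy, Random permutations and their discrepancy process, \emph{2007 Conference on Analysis of Algorithms}, Discrete Math. Theor. Comput. Sci. Proc. AH (2007).

\bibitem{CT} H. Chernoff and H. Teicher, A central limit theorem for sums of interchangeable random variables, \emph{Ann. Math. Statist.} 29 (1958), 118--130.

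\bibitem{Co} B. Collins, Moments and cumulants of polynomial random variables on unitary groups, the Itzykson--Zuber integral, and free probability, \emph{Int. Math. Res. Not.} (2003), no.~17, 953--982.

\bibitem{CoSn} B. Collins and P. \'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, \emph{Comm. Math. Phys.} 264 (2006), 773--795.

\bibitem{DMR} C. Donati-Martin and A. Rouault, Truncations of Haar distributed matrices, traces and bivariate Brownian bridges, \emph{Random Matrices Theory Appl.} 1 (2012). arXiv:1007.1366.

\bibitem{DMR2} C. Donati-Martin and A. Rouault, Random truncations of Haar distributed matrices and bridges, arXiv:1302.6539.

\bibitem{Ga} F. Gabriel, Combinatorial theory of permutation-invariant random matrices II: cumulants, freeness and L\'evy processes, arXiv:1507.02465.

\bibitem{Ji} T. Jiang, How many entries of a typical orthogonal matrix can be approximated by independent normals?, \emph{Ann. Probab.} 34 (2006), 1497--1529.

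\bibitem{Ka} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{MSS} J. A. Mingo, P. \'Sniady and R. Speicher, Second order freeness and fluctuations of random matrices II. Unitary random matrices, \emph{Adv. Math.} 209 (2007), 212--240.

\bibitem{Nagel} J. Nagel, A functional CLT for partial traces of random matrices, arXiv:1803.02151.

\bibitem{No} G. E. Noether, On a theorem by Wald and Wolfowitz, \emph{Ann. Math. Statist.} 20 (1949), 455--458.

\bibitem{WW} A. Wald and J. Wolfowitz, Statistical tests based on permutations of the observations, \emph{Ann. Math. Statist.} 15 (1944), 358--372.

\end{thebibliography}
\end{document}
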